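\documentclass[11pt, reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\Ktop}{\mathrm{K}_0^{\mathrm{top}}}
\newcommand{\Ku}{\mathcal{K}u}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
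\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{The nonemptiness problem for Enriques categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the nonemptiness problem for moduli spaces of semistable objects in an Enriques category with symmetric Euler form, assuming that Mukai's theorem holds in its K3 cover. Every nonzero class of nonnegative expected dimension is the class of a semistable object, with one exception: the odd multiples of half a point on a twisted Enriques surface. Without symmetry, the same holds modulo classes which vanish on the cover. The main step is a topological criterion for the covering involution of a modular hyperk\"ahler variety to have a fixed point.
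\end{abstract}

\maketitle

\section{Introduction}

This paper proves an existence theorem for semistable objects in Enriques categories, parallel to Mukai's theorem for K3 surfaces. The argument is uniform, and requires neither a geometric model nor a degeneration of the category. Throughout, the ground field is $\bC$.

\subsection{K3 categories and Mukai's theorem}
Let $w$ be a primitive Mukai vector on a K3 surface with $w^2 \geq -2$. Work of Mukai, O'Grady, Yoshioka, and Bayer--Macr\`i shows that semistable objects of class $w$ exist, and that for a generic stability condition they form a hyperk\"ahler variety of $\mathrm{K3}^{[n]}$-type, where $2n = w^2+2$; see \cite{Yoshioka-twisted, BM-proj}. We refer to this package as \emph{Mukai's theorem} (Definition~\ref{def-mukai}). It holds on the distinguished component $\Stab^{\dagger}(\cD)$ of the stability manifold when $\cD$ is the derived category of a twisted K3 surface, the Kuznetsov component of a cubic fourfold \cite{BLMNPS}, or that of a Gushel--Mukai (GM) fourfold or sixfold \cite{PPZ-GM}.

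\subsection{Enriques categories and their moduli spaces}
An \emph{Enriques category} $\cC$ has Serre functor $\tau_{\cC} \circ [2]$, where $\tau_{\cC}$ generates a nontrivial $\bZ/2$-action. Its cover $\cD = \cC^{\bZ/2}$ carries a residual $\bZ/2$-action, whose generator we call $\tau$, and there are adjoint functors $\pi^* \colon \cC \to \cD$ and $\pi_* \colon \cD \to \cC$. Our results concern the following situation:
\begin{itemize}
\item[$(\dagger)$] $\cC$ is an Enriques category whose cover $\cD$ is a K3 category, Mukai's theorem holds on a component $\Stab^{\dagger}(\cD)$, and $\sigma \in \Stab^{\dagger}(\cD)$ is fixed by $\tau$.
\end{itemize}
Then $\sigma$ induces a stability condition $\sigma_{\cC}$ on $\cC$. The moduli space of $\sigma_{\cC}$-semistable objects of class $v \in \Knum(\cC)$ has expected dimension $1 - \chi(v,v)$, and the nonemptiness problem asks whether it has a point when this number is nonnegative.

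Perry, Pertusi, and Zhao \cite{PPZ} gave a positive answer for the Kuznetsov components of quartic double solids and GM threefolds. For each $v$, they specialize the threefold until $v$ lifts to the cover. Our first theorem answers the question in general.

\begin{theorem}
\label{thm-symmetric}
In the situation $(\dagger)$, assume that the Euler form on $\Knum(\cC)$ is symmetric. Let $v \in \Knum(\cC)$ be a nonzero class with $\chi(v,v) \leq 1$. Then there is a $\sigma_{\cC}$-semistable object of class $v$, except possibly in the following case:
\begin{itemize}
\item[(E)] $\cC \simeq \Db(Y, \alpha)$ for an Enriques surface $Y$ with its nontrivial Brauer class $\alpha$, and $2v$ is an odd multiple of the class of a point.
\end{itemize}
\end{theorem}

The theorem recovers the nonemptiness results of \cite{PPZ}. It also applies to Enriques surfaces, twisted or not, and to conic bundles such as Verra threefolds (\S\ref{sec-examples}).

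\begin{remark}
\label{rmk-sharp}
The statement is sharp. The exception (E) occurs on every twisted Enriques surface (Proposition~\ref{prop-exception}). Symmetry is necessary too: if it fails, there is a nonzero class $v = a - \tau_{\cC}a$. This class has $\pi^*v = 0$, so $\chi(v,v) = 0$ by \eqref{eq-pairing}, while its central charge vanishes.
\end{remark}

For an arbitrary Euler form, existence holds modulo the kernel of $\pi^*$.

\begin{theorem}
\label{thm-general}
In the situation $(\dagger)$, let $v \in \Knum(\cC)$ satisfy $\pi^*v \neq 0$ and $\chi(v,v) \leq 1$. Unless \textup{(E)} holds, there is a $\sigma_{\cC}$-semistable object $E$ with $\pi^*[E] = \pi^*v$.
\end{theorem}

\subsection{Fixed loci of involutions}
Both theorems come from a fixed point criterion. Write $M_{\sigma}(w)$ for the moduli space of $\sigma$-semistable objects of class $w$ in $\cD$. When $\tau w = w$, the functor $\tau$ induces an involution $\iota$ of this space.

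\begin{theorem}
\label{thm-fixed}
In the situation $(\dagger)$, let $w \in \Knum(\cD)$ be a primitive $\tau$-invariant class with $w^2 > 0$, such that all $\sigma$-semistable objects of class $w$ are stable. The following are equivalent:
\begin{enumerate}
\item \label{fix1} The involution $\iota$ of $M_{\sigma}(w)$ has a fixed point.
\item \label{fix2} $w$ lies in $\pi^*\Knum(\cC)$.
\item \label{fix3} $w$ lies in $\pi^*\Ktop(\cC)$, where $\Ktop$ denotes topological K-theory.
\end{enumerate}
\end{theorem}

The content is the implication $\eqref{fix3} \Rightarrow \eqref{fix1}$. Suppose that $w$ descends to $\cC$ but $\iota$ is free. We obtain a contradiction in one of two ways.

If $w$ pairs oddly with some invariant class, we use Markman's formula for the class of a point of $M_{\sigma}(w)$ as a Chern class. It yields a cohomology class of odd degree which descends along a free involution, and this is impossible.

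If $w$ pairs evenly with all invariant classes, we deform $(M_{\sigma}(w), \iota)$ and rotate the complex structure, so that $\iota$ becomes a real structure. A wall-crossing analysis then produces a real rational curve without real points. The parity of its homology class is incompatible with the fact that $\iota$ lifts to a $\bZ/2$-action on the moduli \emph{stack}. This argument needs $w^2 > 0$, and its failure for $w^2 = 0$ is the source of (E).

\subsection{Further directions}
For a nonsymmetric Euler form, Theorem~\ref{thm-general} does not say which lifts of $\pi^*v$ occur; we leave this open. We also do not treat irreducibility, or Enriques categories covered by abelian surfaces.

\subsection{Related work}
For untwisted Enriques surfaces, nonemptiness is due to Kim \cite{Kim}, Nuer \cite{Nuer}, Yoshioka \cite{Yoshioka-Enriques}, and Nuer--Yoshioka \cite{NY}. Li, Lin, Pertusi, and Zhao \cite{LLPZ} gave a second proof of the nonemptiness results of \cite{PPZ}, which also covers cubic threefolds. Their argument is an induction in a lattice of rank two, starting from known stable objects of small class. Lagrangian subvarieties attached to GM threefolds are studied in \cite{FGLZ}.

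Free involutions of hyperk\"ahler manifolds were studied in \cite{OS, BNS}, where the holomorphic Lefschetz formula is applied as in the first step of Lemma~\ref{lem-ranks}. Oguiso and Schr\"oer \cite{OS} construct free involutions from Mukai vectors which do not descend to an Enriques surface; Theorem~\ref{thm-fixed} gives a converse. The Chern class formula is from \cite{Markman-generators}, and was used for Bridgeland moduli spaces in \cite{MZ}. Exchanging holomorphic and antiholomorphic involutions by hyperk\"ahler rotation is known as Donaldson's trick in the theory of real Enriques surfaces \cite{DIK}. The relation between moduli spaces in $\cC$ and fixed loci in $\cD$ is taken from \cite{Nuer, PPZ}.

\subsection{Organization of the paper}
In \S\ref{sec-categories} we fix the categorical setting and construct an equivariant universal family. Section~\ref{sec-free} is about free involutions on manifolds of $\mathrm{K3}^{[n]}$-type and does not involve Enriques categories. The three theorems are proved in \S\ref{sec-proofs}, and \S\ref{sec-examples} contains examples.

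\subsection{Conventions}
Categories and group actions on them are enhanced, as in \cite[\S2]{PPZ}. For a lattice $L$ with an involution, $L^{+}$ and $L^{-}$ are the invariant and anti-invariant sublattices. We write $L^{\vee}$ for the dual lattice, $L(t)$ for $L$ with its form multiplied by $t$, and $U$ for the hyperbolic plane.

\section{Enriques categories and their covers}
\label{sec-categories}

This section makes the assumption $(\dagger)$ precise and collects the categorical input to the proofs.

\subsection{K3 categories}
By a \emph{K3 category} we mean a connected semiorthogonal component $\cD$ of the derived category of a smooth projective variety, with Serre functor $[2]$, which has the following two properties. The group $\Lambda = \Ktop(\cD)$, with the Mukai pairing $(x,y) = -\chi(x,y)$, is isometric to $U^{\oplus 4} \oplus E_8(-1)^{\oplus 2}$. The map $\mathrm{K}_0(\cD) \to \Lambda$ factors through a primitive embedding $\Knum(\cD) \subset \Lambda$. See \cite{Blanc, Perry} for topological K-theory of categories.

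\begin{definition}
\label{def-mukai}
Let $\Stab^{\dagger}(\cD)$ be a connected component of the space of full numerical stability conditions on $\cD$. We say \emph{Mukai's theorem holds} on it if for every $\sigma \in \Stab^{\dagger}(\cD)$ and every primitive $w \in \Knum(\cD)$ with $w^2 = 2n-2 \geq -2$:
\begin{enumerate}
\item There is a $\sigma$-semistable object of class $w$.
\item If all such objects are stable, their moduli stack $\cM_{\sigma}(w)$ is a $\bG_m$-gerbe over a projective manifold $M_{\sigma}(w)$ of $\mathrm{K3}^{[n]}$-type (a point if $n = 0$). For $n \geq 2$, the Mukai homomorphism $\theta \colon w^{\perp} \to \rH^2(M_{\sigma}(w), \bZ)$ is a bijective isometry.
\end{enumerate}
\end{definition}

This holds for twisted K3 surfaces \cite[\S6]{BM-proj}, cubic fourfolds \cite[Theorem 29.2]{BLMNPS}, and GM fourfolds and sixfolds \cite[Theorem 1.5]{PPZ-GM}. The references treat generic $\sigma$; the form above follows because semistability is closed and stability is open.

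\subsection{Passing to the cover}
Assume $(\dagger)$. There is an equivalence $\cC \simeq \cD^{\bZ/2}$ under which $\pi^*$ and $\pi_*$ are the forgetful and inflation functors \cite[\S2.3]{PPZ}. They are adjoint on both sides, and satisfy $\pi^*\pi_* \simeq \id \oplus \tau$ and $\pi_*\pi^* \simeq \id \oplus \tau_{\cC}$. Serre duality reads $\chi(a,b) = \chi(b, \tau_{\cC}a)$, so
\begin{equation}
\label{eq-pairing}
(\pi^*v)^2 = -\chi(v, v + \tau_{\cC}v) = -2\chi(v,v).
\end{equation}
It also shows that $\chi$ is symmetric exactly when $\tau_{\cC}$ acts trivially on $\Knum(\cC)$. In that case $\pi_*\pi^* = 2$ on $\Knum(\cC)$, and $\pi^*$ is injective.

We use two further facts.
\begin{enumerate}
\item[(F1)] An object $E \in \cC$ is $\sigma_{\cC}$-semistable if and only if $\pi^*E$ is $\sigma$-semistable \cite[Theorem 4.8]{PPZ}. In particular, $\pi_*$ preserves semistability.
\item[(F2)] A simple object $F \in \cD$ with $\tau F \cong F$ has the form $\pi^*E$. Likewise, a simple object $E \in \cC$ with $\tau_{\cC}E \cong E$ has the form $\pi_*F$. This follows from \cite[Lemma 1]{Ploog} and \cite[Proposition 2.7]{PPZ}, as $\rH^2(\bZ/2, \bC^{\times}) = 0$.
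\end{enumerate}

\subsection{An equivariant universal family}
Let $w \in \Knum(\cD)$ be primitive and $\tau$-invariant with $w^2 = 2n-2 \geq 0$, and assume that all $\sigma$-semistable objects of class $w$ are stable. Put $\cM = \cM_{\sigma}(w)$ and $M = M_{\sigma}(w)$. The moduli stack of objects is functorial for equivalences of categories. Hence $\bZ/2$ acts on $\cM$, and the universal object $\cE$ is equivariant for the diagonal action.

\begin{lemma}
\label{lem-family}
Assume $n \geq 2$. There exist an \'etale locally trivial $\bP^d$-bundle $p \colon P \to M$ with $d \geq 1$, an involution $\iota$ of $P$ lifting that of $M$, and a $\bZ/2$-equivariant functor $\Psi \colon \cD \to \Db(P)$, such that the classes $c(z) = c_1(\Psi(z)) \in \rH^2(P, \bZ)$, $z \in \Lambda$, satisfy:
\begin{enumerate}
\item \label{fam1} $c(\tau z) = \iota^*c(z)$.
\item \label{fam2} $c(z)$ has degree $\pm(z,w)$ on lines in the fibers of $p$.
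\item \label{fam3} On $w^{\perp}$ we have $c = \pm p^*\theta$. In particular, $\theta \circ \tau = \iota^* \circ \theta$.
\end{enumerate}
Moreover, $c_{2n}(-\Psi(w))$ is the class of a fiber of $p$.
\end{lemma}

\begin{proof}
As $M$ is smooth and projective, the gerbe $\cM$ carries a nonzero vector bundle $V$ of weight one \cite{dJ-Gabber}. The bundle $V \oplus \iota^*V$ is equivariant. Let $P$ be the complement of the zero section in its total space. Then $P$ is a Severi--Brauer variety over $M$, and $P \to \cM$ is equivariant. So the functor $\Psi = \RHom(\cE_P, -)$ is equivariant, which gives \eqref{fam1}. On the fiber over $[F]$, the family $\cE_P$ is $F \boxtimes \cO(\pm 1)$, which gives \eqref{fam2}. Property \eqref{fam3} is the definition of $\theta$, up to a sign convention.

For the last claim, take $F$ in $\cM$. Then $\Psi(F)$ is a complex of vector bundles $V^0 \to V^1 \to V^2$, and $-\Psi(F)$ has rank $2n-2$. For $F'$ in $\cM$, the spaces $\Hom(F',F)$ and $\Ext^2(F',F)$ are one-dimensional if $F' \cong F$ and zero otherwise. By base change and Serre duality, the cokernels of $V^1 \to V^2$ and $(V^1)^{\vee} \to (V^0)^{\vee}$ are line bundles on the largest subscheme over which $\cE_P$ is locally the constant family $F$. This subscheme is the fiber $p^{-1}[F]$, which is smooth of even codimension $2n$. For a three-term complex with these properties, \cite[Lemma 4]{Markman-generators} states that $c_{2n}(V^1 - V^0 - V^2)$ is the class of the common support of the two cokernels.
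\end{proof}

\begin{lemma}
\label{lem-isotropic}
Assume $n = 1$ and that $\iota$ acts freely on the K3 surface $M$. Then $\cC \simeq \Db(Y,\alpha)$ for a Brauer class $\alpha$ on the Enriques surface $Y = M/\iota$, and $\pi_*w$ is the class of a point.
\end{lemma}

\begin{proof}
The kernel $\cE$ defines an equivariant functor from the twisted derived category of the gerbe $\cM \to M$ to $\cD$. By the Bondal--Orlov criterion it is fully faithful. It is an equivalence because a connected Calabi--Yau category has no nontrivial semiorthogonal decomposition. Now take invariants, and let $\alpha$ be the class of the gerbe $[\cM/(\bZ/2)] \to Y$. A skyscraper sheaf on $Y$ is the inflation of one on $M$, so it has class $\pi_*w$.
\end{proof}

\section{Free involutions of hyperk\"ahler varieties}
\label{sec-free}

In this section $X$ is a projective manifold of $\mathrm{K3}^{[n]}$-type with $n \geq 2$, and $\iota$ is a holomorphic involution of $X$ without fixed points. Put $H = \rH^2(X,\bZ)$, with its Beauville--Bogomolov form, and $A = H^{\vee}/H \cong \bZ/(2n-2)$. An \emph{antipodal sphere} is a continuous map $f \colon \bS^2 \to X$ with $f(-s) = \iota f(s)$. Our aim is the following result.

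\begin{proposition}
\label{prop-sphere}
Assume that $\iota$ acts trivially on $A$, and that every $\iota$-invariant element of $H^{\vee}$ maps into $2A$. Then some class in $(1-\iota^*)H^{\vee} \subset H$ has odd degree on some antipodal sphere.
\end{proposition}

\subsection{Preparation}
We first translate the hypotheses.

\begin{lemma}
\label{lem-dictionary}
Let $\Lambda$ be an even unimodular lattice with an isometric involution $\tau$. Let $w \in \Lambda^+$ be primitive with $w^2 > 0$, and put $H = w^{\perp}$ and $A = H^{\vee}/H$. Then $\tau$ acts trivially on $A$, and $(1-\tau)\Lambda = (1-\tau)H^{\vee}$. Moreover, $(w,\Lambda^+) \subset 2\bZ$ if and only if every invariant element of $H^{\vee}$ maps into $2A$.
\end{lemma}

\begin{proof}
Orthogonal projection $z \mapsto \bar z = z - \frac{(z,w)}{w^2}w$ maps $\Lambda$ onto $H^{\vee}$. The map $\bar z \mapsto (z,w)$ identifies $A$ with $\bZ/w^2$, and $z - \tau z = \bar z - \tau \bar z$. All three claims follow.
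\end{proof}

By \cite[\S9]{Markman-survey}, $H$ is the orthogonal complement of a primitive vector $w$, with $w^2 = 2n-2$, in a lattice $\Lambda \cong U^{\oplus 4} \oplus E_8(-1)^{\oplus 2}$. This extension is compatible with parallel transport, and is the Mukai lattice when $X$ is a moduli space on a K3 surface. For the rest of this section, $\Lambda$ and $w$ have this meaning, and we assume the hypotheses of Proposition~\ref{prop-sphere}. Then $\iota^*$ extends to an involution $\tau$ of $\Lambda$ fixing $w$. We have $\Lambda^- = H^-$, and $(w,\Lambda^+) \subset 2\bZ$ by Lemma~\ref{lem-dictionary}.

\begin{lemma}
\label{lem-ranks}
The integer $n$ is odd, $\iota$ is antisymplectic, and $\Lambda^-$ has signature $(2,10)$ or $(2,11)$.
\end{lemma}

\begin{proof}
Since $\iota$ is free, its Lefschetz number on $\rH^*(X,\Omega_X^j)$ vanishes for each $j$. Let $\eta$ generate $\rH^2(X,\cO_X)$, and write $\iota^*\eta = \epsilon\eta$. For $j = 0$ we get $1 + \epsilon + \dots + \epsilon^n = 0$, so $\epsilon = -1$ and $n$ is odd.

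Now take $j = 1$. By G\"ottsche's formula, $h^{1,q} = 0$ for $q$ even, $h^{1,1} = h^{1,2n-1} = 21$, and $h^{1,q} = 22$ for the other odd $q$. Multiplication by $\eta^{n-q}$ is an isomorphism $\rH^{1,q} \to \rH^{1,2n-q}$ \cite{Fujiki}. The resulting Lefschetz decomposition is
\begin{equation*}
\rH^*(X,\Omega^1_X) = \bigoplus_{l=0}^{n-1} \eta^l\, \rH^{1,1} \oplus \bigoplus_{l=0}^{n-3} \eta^l\, \bC\gamma,
\end{equation*}
where $\bC\gamma \subset \rH^{1,3}$ is an $\iota$-stable line. Both sums have an odd number of terms. So the trace of $\iota^*$ on $\rH^{1,1}$ cancels its trace $\pm 1$ on $\bC\gamma$. Hence $H^+$ has rank $10$ or $11$, and $H^-$ has rank $13$ or $12$. Finally, $H^+$ contains an ample class, while $H^-_{\bR}$ contains the real and imaginary parts of the symplectic form.
\end{proof}

\subsection{An isotropic decomposition}

\begin{lemma}
\label{lem-lattice}
There is a primitive vector $r \in \Lambda^-$ with $r^2 = -w^2$, such that
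\begin{equation*}
e_1 = \tfrac12(w+r) \qquad \text{and} \qquad e_2 = \tau e_1 = \tfrac12(w-r)
\end{equation*}
lie in $\Lambda$ and span a primitive sublattice $\Pi$. We have $e_1^2 = e_2^2 = 0$ and $(e_1,e_2) = n-1$.
\end{lemma}

\begin{proof}
By unimodularity, $\Lambda$ projects onto $(\Lambda^{\pm})^{\vee}$. In other words,
\begin{equation}
\label{eq-projection}
2(\Lambda^{\pm})^{\vee} = (1 \pm \tau)\Lambda \subset \Lambda^{\pm}.
\end{equation}
Since $w/2 \in (\Lambda^+)^{\vee}$, we can write $w = x + \tau x$ with $x \in \Lambda$. We are free to change $x$ by an element of $\Lambda^-$. Put $r_0 = x - \tau x$.

\emph{Step 1: we may assume that $x^2 \equiv 0 \pmod 4$.} Otherwise $(x+y)^2 \equiv 2 \pmod 4$ for all $y \in \Lambda^-$, and therefore
\begin{equation}
\label{eq-char}
y^2/2 \equiv (x,y) = (r_0,y)/2 \pmod 2 \qquad \text{for all } y \in \Lambda^-.
\end{equation}
Thus $y^2/2$ is additive modulo $2$, so all pairings in $\Lambda^-$ are even. With \eqref{eq-projection} this gives $\Lambda^- = 2(\Lambda^-)^{\vee}$. The lattices $\Lambda^{\pm}$ have isomorphic discriminant groups, so the rank of $\Lambda^+$ is at least that of $\Lambda^-$. By Lemma~\ref{lem-ranks}, both have signature $(2,10)$, and then $\Lambda^+ = 2(\Lambda^+)^{\vee}$ as well. Hence $\Lambda^{\pm}(1/2)$ are unimodular lattices.

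By \eqref{eq-char}, $r_0$ is a characteristic vector of $\Lambda^-(1/2)$. Any $y \in \Lambda^+$ has the form $z + \tau z$. Since $r_0 \equiv w$ modulo $2\Lambda$, we find modulo $2$ that
\begin{equation*}
y^2/2 \equiv (z-\tau z)^2/2 \equiv (x, z - \tau z) = (r_0,z) \equiv (w,z) = (w,y)/2.
\end{equation*}
So $w$ is a characteristic vector of $\Lambda^+(1/2)$. The square of a characteristic vector is congruent to the signature modulo $8$. Thus $16$ divides both $w^2$ and $r_0^2$, and $4$ divides $x^2 = (w^2 + r_0^2)/4$. This is a contradiction.

\emph{Step 2: local solutions.} There is $y \in \Lambda^-$ with $(x,y)$ odd. Indeed, otherwise $r_0/4 \in (\Lambda^-)^{\vee}$, so $r_0/2 \in \Lambda$ by \eqref{eq-projection}, and then $w/2 = x - r_0/2$ would lie in $\Lambda$. The polynomial $(x+ty)^2/2 \in \bZ[t]$ has even constant term and odd linear coefficient, so it has a root $t \in \bZ_2$ by Hensel's lemma. Then $r_0 + 2ty \in \Lambda^- \otimes \bZ_2$ has square $-w^2$. For an odd prime $\ell$, the lattice $\Lambda^- \otimes \bZ_{\ell}$ is unimodular of rank at least $3$. It therefore contains $U \otimes \bZ_\ell$, and represents $-w^2$ primitively.

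\emph{Step 3: a global solution.} For an indefinite lattice of rank at least $4$, local representations of a nonzero integer can be approximated at finitely many primes by an integral one \cite[Chapter 9, Theorem 1.5]{Cassels}. So there is $r \in r_0 + 2\Lambda^-$ with $r^2 = -w^2$ which is not divisible by any odd prime. It is not divisible by $2$ either, because $r \equiv w$ modulo $2\Lambda$. The same congruence shows $e_1, e_2 \in \Lambda$.

If $z = sw + s'r$ lies in $\Lambda$, then so do $z \pm \tau z$, and hence $2s, 2s' \in \bZ$. As neither $w/2$ nor $r/2$ lies in $\Lambda$, we get $s \equiv s' \pmod{\bZ}$, that is, $z \in \Pi$.
\end{proof}

We fix $r$, $e_1$, $e_2$, and $\Pi$ as in the lemma, and put $k = n-1 \geq 2$.

\subsection{Hyperk\"ahler rotation}
We recall the description of K\"ahler cones from \cite{AV, BHT} and \cite[Theorem 5.16]{Markman-survey}. There is a monodromy invariant set of primitive vectors in $H$, of bounded negative square, which we call \emph{wall classes}. Consider the connected component of the moduli space of marked manifolds which contains $X$. For any period point, the wall classes of type $(1,1)$ cut the positive cone into chambers. Each chamber is the K\"ahler cone of exactly one marked manifold in this component with the given period. Because the squares are bounded, orthogonality to a wall class is a locally finite condition on positive $3$-planes in $H_{\bR}$.

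\begin{lemma}
\label{lem-rotation}
Let $\omega \in H^+_{\bQ}$ be ample. Let $a, b \in H^-_{\bQ}$ be orthogonal classes of positive square, such that no wall class is orthogonal to all of $\omega, a, b$. Then there is a projective manifold $X'$ of $\mathrm{K3}^{[n]}$-type with an antiholomorphic involution $\iota'$ such that:
\begin{enumerate}
\item There is an equivariant diffeomorphism $X' \to X$ which induces a parallel transport operator $H \cong \rH^2(X',\bZ)$.
\item Under this identification, $\NS(X') = H \cap \langle \omega, b \rangle^{\perp}$ and $a$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the connected component of the period domain of $H^-$ which contains the period of $X$. Remove from $\Omega$ the hyperplane sections $\delta^{\perp}$, where $\delta$ runs over the wall classes orthogonal to $\omega$. These are locally finite and miss the period of $X$, so the complement $\Omega^{\circ}$ is open and connected.

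For $t \in \Omega^{\circ}$, let $X_t$ be the unique marked manifold as above with period $t$ on which $\omega$ is K\"ahler. The monodromy operator $\iota^*$ preserves both $t$ and $\omega$. By the Torelli theorem \cite[Theorem 1.3]{Markman-survey}, it is induced by an automorphism $\iota_t$ of $X_t$. This is a uniquely determined involution, since automorphisms of manifolds of $\mathrm{K3}^{[n]}$-type act faithfully on $\rH^2$.

The involution $\iota_t$ acts on the Kuranishi family of $X_t$, and its fixed locus in the base is a neighborhood of $t$ in $\Omega$. The class $\omega$ remains K\"ahler on nearby fibers over this locus, so they are the pairs $(X_{t'}, \iota_{t'})$. By the equivariant Ehresmann theorem and the connectedness of $\Omega^{\circ}$, every $(X_t,\iota_t)$ is equivariantly diffeomorphic to $(X,\iota)$, compatibly with the markings.

Rescale $a$ and $b$ by positive real numbers so that $a^2 = b^2 = \omega^2$. After possibly changing the sign of $b$, the point $t = [a + ib]$ lies in $\Omega^{\circ}$. The Ricci-flat metric on $X_t$ in the class $\omega$ is $\iota_t$-invariant by uniqueness. Let $I,J,K$ be its complex structures with K\"ahler classes $\omega, a, b$. Then $\iota_t$ preserves the metric and negates the K\"ahler form of $J$, so it is antiholomorphic for $J$. Take $X' = (X_t,J)$ and $\iota' = \iota_t$. The period of $X'$ is $[b + i\omega]$, and $a$ is a K\"ahler class on it.
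\end{proof}

\subsection{Proof of Proposition~\ref{prop-sphere}}
The sphere will be a rational curve on a suitable rotation $X'$.

\emph{Step 1: choice of the rotation.} Consider triples $(\omega,h,b)$ where $\omega \in H^+_{\bR}$ is ample and $h, b \in H^-_{\bR} \cap r^{\perp}$ span a positive plane. A class orthogonal to all such triples is a multiple of $r$. By local finiteness, we can choose a rational triple, with $(h,b) = 0$, which is orthogonal to no wall class except possibly $\pm r$.

Apply Lemma~\ref{lem-rotation} with $a = h + \epsilon r$, for a small rational $\epsilon > 0$. It suffices to find the required sphere in $(X',\iota')$. Near $h$, the only possible wall in $\NS(X')_{\bR}$ is $r^{\perp}$. Choose a very general $h' \in \NS(X')_{\bR} \cap r^{\perp}$ close to $h$. Then $h' + \epsilon r$ is ample for all small $\epsilon > 0$.

\emph{Step 2: $X'$ as a moduli space.} The algebraic part of $\Lambda$ for the Hodge structure of $X'$ is $N = \Lambda \cap \langle \omega,b \rangle^{\perp}$. It has signature $(2,20)$ and its discriminant group has at most two generators, so it contains $U$ \cite[Corollary 1.13.5]{Nikulin}. Hence $\Lambda$ is Hodge isometric to the Mukai lattice of a projective K3 surface $S$.

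By the choice of $h'$ we have $N \cap h'^{\perp} = \Pi$. So the orthogonal complement in $N$ of the positive plane $\langle w,h' \rangle$ is $\bZ r$, which contains no $(-2)$-class since $r^2 = -2k$. By \cite[Theorem 1.1]{Bridgeland}, for one choice of sign and for small $\epsilon \geq 0$, there is a path $\sigma_{\epsilon}$ in $\Stab^{\dagger}(S)$ with central charges
\begin{equation*}
Z_{\epsilon} = \bigl( -w \pm i(h' + \epsilon r), \, - \, \bigr).
\end{equation*}
For small $\epsilon > 0$, the stability condition $\sigma_{\epsilon}$ is generic for $w$. Put $M' = M_{\sigma_{\epsilon}}(S,w)$. By \cite[Theorems 1.1 and 1.3]{BM-proj}, with a suitable sign convention for the Mukai isometry $\theta$, the class $\theta(h' + \epsilon r)$ is ample on $M'$. Moreover, a curve has degree zero on $\theta(h')$ exactly when it parameterizes objects which are S-equivalent for $\sigma_0$.

The Hodge isometry $\theta \colon \rH^2(X',\bZ) \to \rH^2(M',\bZ)$ extends to $\Lambda$ and sends an ample class to an ample class. It is therefore induced by an isomorphism \cite[Theorems 1.3 and 9.8]{Markman-survey}, and we identify $X' = M'$. As $h'$ is very general, the curves of degree zero on $h'$ are those whose class is proportional to $r$. Since $\tau r = -r$, the involution $\iota'$ permutes these curves.

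\emph{Step 3: the locus covered by these curves.} Every object in $M'$ is $\sigma_0$-semistable. The class $x$ of one of its Jordan--H\"older factors lies in $\Pi$, and satisfies $x^2 \geq -2$ and $(x,w) > 0$. Writing $x = m_1e_1 + m_2e_2$, these conditions say $2km_1m_2 \geq -2$ and $m_1 + m_2 > 0$. As $k \geq 2$, they force $m_1, m_2 \geq 0$. Thus a strictly $\sigma_0$-semistable object of class $w$ has exactly two factors, of classes $e_1$ and $e_2$.

For the same reason, all $\sigma_0$-semistable objects of class $e_l$ are stable. So $S_l = M_{\sigma_0}(S,e_l)$ is a K3 surface, with a Mukai isometry $\theta_l \colon e_l^{\perp}/\bZ e_l \cong \rH^2(S_l,\bZ)$. For $F_l \in S_l$, the space $\Ext^1(F_2,F_1)$ has dimension $k$. After possibly exchanging the indices, the strictly $\sigma_0$-semistable objects in $M'$ are the nonsplit extensions of an object $F_2$ by an object $F_1$; see \cite[Lemma 9.3]{BM-MMP}. They give a $\bP^{k-1}$-bundle and an injective morphism
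\begin{equation*}
q \colon Q \to S_1 \times S_2, \qquad j \colon Q \to X'.
\end{equation*}
The universal extension shows that $y \in w^{\perp}$ has degree $\pm(y,e_1)$ on a line in a fiber of $q$, and that
\begin{equation}
\label{eq-restriction}
j^*\theta(y) = q^*\bigl(\theta_1(y) + \theta_2(y)\bigr) \qquad \text{for } y \in T = \Pi^{\perp}.
\end{equation}

The irreducible curves of class proportional to $r$ are the images of the curves in the fibers of $q$. Hence $\iota'$ preserves $j(Q)$ and lifts to its normalization $Q$. The lift permutes the fibers of $q$, and induces an antiholomorphic involution $\bar\iota$ of $S_1 \times S_2$.

\emph{Step 4: $\bar\iota$ exchanges the factors.} An automorphism of a product of two K3 surfaces, holomorphic or antiholomorphic, either preserves or exchanges the factors. Indeed, the two foliations are the kernels of the nonzero holomorphic $2$-forms of square zero.

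Suppose $\bar\iota = (\bar\iota_1,\bar\iota_2)$ preserves the factors. Let $T_l \subset T_{\bQ}$ be the orthogonal projection of $e_l^{\perp} \subset \Lambda$, so that $\theta_l$ identifies $T_l$ with $\rH^2(S_l,\bZ)$. By \eqref{eq-restriction}, $\theta_1$ intertwines $\tau$ and $\bar\iota_1^*$. Thus $T_1 = \tau T_1 = T_2$.

Since $\Pi$ is primitive and $\Lambda$ is unimodular, there is $z \in \Lambda$ with
\begin{equation}
\label{eq-z}
(z,e_1) = 0 \qquad \text{and} \qquad (z,e_2) = 1.
\end{equation}
The equality $T_1 = T_2$ provides $z' \in e_2^{\perp}$ with $z - z' \in \Pi_{\bQ} \cap \Lambda = \Pi$. Then $(z-z',e_2) = 1$, whereas $(\Pi,e_2) = k\bZ$ with $k \geq 2$. This is a contradiction.

\emph{Step 5: conclusion.} By Step 4, $\bar\iota(s_1,s_2) = (g^{-1}s_2, gs_1)$ for a bijection $g \colon S_1 \to S_2$. So $\bar\iota$ has a fixed point, and $\iota'$ preserves a fiber $\bP^{k-1}$ of $q$. For a point $u$ of this fiber, let $L$ be the line through the distinct points $u$ and $\iota'u$. Then $\iota'$ restricts to a free antiholomorphic involution of $L \cong \bP^1$, which is conjugate to the antipodal map. Thus $L$ is an antipodal sphere.

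For $z$ as in \eqref{eq-z}, the class $z - \tau z$ lies in $(1-\iota^*)H^{\vee}$ by Lemma~\ref{lem-dictionary}. Its degree on $L$ is, up to sign,
\begin{equation*}
(z - \tau z, e_1) = (z,e_1) - (z,e_2) = -1.
\end{equation*}
This proves the proposition. \qed

\section{Existence of semistable objects}
\label{sec-proofs}

We return to the situation $(\dagger)$, with $\Lambda = \Ktop(\cD)$, and prove the results from the introduction.

\subsection{Proof of Theorem~\ref{thm-fixed}}
The implication $\eqref{fix1} \Rightarrow \eqref{fix2}$ is (F2), and $\eqref{fix2} \Rightarrow \eqref{fix3}$ is clear. Assume \eqref{fix3}, and suppose that $\iota$ acts freely on $M = M_{\sigma}(w)$. Let $p \colon P \to M$, $\Psi$, and $c$ be as in Lemma~\ref{lem-family}. Then $P$ is simply connected and $\iota$ acts freely on it. Let $\rho \colon P \to \bar P = P/\iota$ be the quotient map.

\emph{Case 1: there is $z \in \Lambda^+$ with $(z,w)$ odd.} Passing to invariants, $\Psi$ induces a functor $\bar\Psi \colon \cC \to \Db(\bar P)$ with $\rho^* \circ \bar\Psi \simeq \Psi \circ \pi^*$. By \eqref{fix3}, the topological K-theory class $\Psi(w)$ is therefore pulled back from $\bar P$.

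The class $c(z)$ is $\iota$-invariant. Since $\rH^1(P,\bZ) = 0$ and $\rH^3(\bZ/2,\bZ) = 0$, the Cartan--Leray spectral sequence shows that $c(z)$ is also pulled back from $\bar P$. It follows that
\begin{equation*}
\int_P c_{2n}(-\Psi(w)) \cdot c(z)^d
\end{equation*}
is even. But by Lemma~\ref{lem-family} this number equals $\pm(z,w)^d$, which is odd.

\emph{Case 2: $(w,\Lambda^+) \subset 2\bZ$.} The isometry $\theta \colon w^{\perp} \cong \rH^2(M,\bZ)$ is equivariant. By Lemma~\ref{lem-dictionary}, the pair $(M,\iota)$ satisfies the hypotheses of Proposition~\ref{prop-sphere}. Using the lemma again, we obtain $z \in \Lambda$ and an antipodal sphere $f \colon \bS^2 \to M$ on which $\theta(z - \tau z)$ has odd degree.

The fibers of $\bar P \to M/\iota$ are simply connected, so the map $\bR\bP^2 \to M/\iota$ induced by $f$ lifts to $\bar P$. Hence $f$ has an equivariant lift $\tilde f \colon \bS^2 \to P$. Put $\beta = \tilde f_*[\bS^2]$. The antipodal map reverses orientation, so $\iota_*\beta = -\beta$. Now Lemma~\ref{lem-family} gives
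\begin{equation*}
\pm \langle \theta(z - \tau z), f_*[\bS^2] \rangle = \langle c(z) - \iota^*c(z), \beta \rangle = 2\langle c(z), \beta \rangle.
\end{equation*}
The left side is odd, so this is again a contradiction. \qed

\subsection{Proof of Theorems~\ref{thm-symmetric} and~\ref{thm-general}}
When $\chi$ is symmetric, $\pi^*$ is injective on $\Knum(\cC)$. So it is enough to prove Theorem~\ref{thm-general}.

Write $\pi^*v = mw$ with $m \geq 1$ and $w$ primitive. Then $\tau w = w$, and $w^2 \geq -2$ by \eqref{eq-pairing}. By Mukai's theorem there is a $\sigma$-semistable object $F$ of class $w$. If $m$ is even, then $E = (\pi_*F)^{\oplus m/2}$ has the required properties.

Assume $m$ is odd. Then $w = \pi^*\bigl(v - \frac{m-1}{2}\pi_*w\bigr)$. It suffices to find $E_0 \in \cC$ such that $\pi^*E_0$ is $\sigma$-semistable of class $w$, since we can then take $E = E_0^{\oplus m}$.

We first make $\sigma$ general. A stability condition near $\sigma$ is determined by its central charge, so it is $\tau$-fixed as soon as its central charge is $\tau$-invariant. The invariant central charges form the space $\Hom(\Knum(\cD)^+,\bC)$. By local finiteness of walls, an object of class $w$ which is semistable for a stability condition close enough to $\sigma$ is also $\sigma$-semistable. After a small very general invariant deformation, we may therefore assume that the central charge $Z$ of $\sigma$ satisfies
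\begin{equation}
\label{eq-generic}
y \in \Knum(\cD)^+ \text{ and } Z(y) \in \bR \cdot Z(w) \quad \Longrightarrow \quad y \in \bZ w.
\end{equation}

Suppose there is a strictly semistable object of class $w$. Let $G$ be one of its Jordan--H\"older factors, of class $x$. Then $Z(x) = \lambda Z(w)$ with $0 < \lambda < 1$, so $Z(x + \tau x) = 2\lambda Z(w)$. By \eqref{eq-generic}, $2\lambda$ is an integer and $x + \tau x = 2\lambda w$. Hence $x + \tau x = w$, and $E_0 = \pi_*G$ works.

Otherwise all semistable objects of class $w$ are stable. By (F2), it is enough to find a fixed point of $\iota$ on $M_{\sigma}(w)$. If $w^2 = -2$, this space is a point. If $w^2 > 0$, a fixed point exists by Theorem~\ref{thm-fixed}.

There remains the case where $w^2 = 0$ and $\iota$ is free. By Lemma~\ref{lem-isotropic}, $\cC \simeq \Db(Y,\alpha)$ and $\pi_*w$ is the class of a point. Here $\tau_{\cC} = - \otimes \omega_Y$ is numerically trivial, so $2v = \pi_*\pi^*v = m\,\pi_*w$ is an odd multiple of the class of a point. If $\alpha$ were trivial, pairing with $\cO_Y$ would give $2\chi(\cO_Y,v) = m$, which is absurd. Thus (E) holds. \qed

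\begin{remark}
The classes of negative expected dimension are easily described. Assume that $\chi$ is symmetric, $\sigma$ is very general among $\tau$-fixed stability conditions, and $v$ is primitive. Then a semistable object $E$ of class $v$ is stable, and
\begin{equation*}
\chi(v,v) = 1 - \dim \Ext^1(E,E) + \dim \Hom(E,\tau_{\cC}E) \leq 2.
\end{equation*}
If equality holds, then $E = \pi_*F$ by (F2). Since $\Ext^*(F,F)$ is a summand of $\Ext^*(E,E)$, the object $F$ is spherical. Conversely, if $s \in \Knum(\cD)$ has $s^2 = -2$, then $\pi_*s$ is the class of a semistable object by (F1). So a primitive $v$ with $\chi(v,v) \geq 2$ is the class of a semistable object exactly when $\chi(v,v) = 2$ and $v = \pi_*s$ with $s^2 = -2$.
\end{remark}

\section{Examples}
\label{sec-examples}

We finish by checking the hypotheses of Theorem~\ref{thm-symmetric} in several cases, and by showing that the exception occurs.

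\subsection{Fano threefolds and conic bundles}

\begin{example}[Quartic double solids and GM threefolds]
Their Kuznetsov components have symmetric Euler forms. By \cite[\S\S6--8]{PPZ}, their Serre invariant stability conditions correspond to geometric stability conditions on a K3 surface, or to those of \cite{PPZ-GM} on a GM fourfold. As $\Knum$ has rank $2$, case (E) is excluded. So Theorem~\ref{thm-symmetric} gives \cite[Theorems 1.1(1) and 1.3(1)]{PPZ}.
\end{example}

\begin{example}[Twisted orbifolds]
\label{ex-orbifold}
Let $i$ be an antisymplectic involution of a K3 surface $S$, and let $\cA$ be an Azumaya algebra on the stack $[S/i]$. Then $\cC = \Db([S/i],\cA)$ is an Enriques category with cover $\Db(S,\cA)$. For a sufficiently large invariant ample class $h$, tilting at $h$-slope zero gives a stability condition $\sigma_h \in \Stab^{\dagger}(S,\cA)$ \cite{Bridgeland, HMS} with central charge
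\begin{equation*}
Z(F) = -\int_S e^{-\sqrt{-1}\,h}\, \ch(F)\, \ch(\cA)^{-1/2} \sqrt{\mathrm{td}_S}.
\end{equation*}
Its heart and central charge are $i$-invariant, so $(\dagger)$ holds and Theorem~\ref{thm-general} applies.

Along the fixed curve $\Gamma \subset S$, the involution acts on $\cA$ locally as conjugation by an element $g$ with $g^2 = 1$. The two choices $\pm g$ form an \'etale double cover $\widetilde\Gamma \to \Gamma$. If this cover is connected over each component of $\Gamma$, for instance if $\Gamma = \emptyset$, then $\chi$ is symmetric.

To see this, take $E, F \in \cC$. The difference $\chi(E,F) - \chi(E,\tau_{\cC}F)$ is the Lefschetz number of $i$ on the complex $K = \mathcal{H}om_{\cA}(E,F)$. By the holomorphic Lefschetz formula, it vanishes if the eigenspaces $K_{\pm}$ of $K|_{\Gamma}$ have the same Chern character. On $\widetilde\Gamma$ we can write $\cA = \mathcal{E}nd(W)$ and $E = W \otimes (E_+ \oplus E_-)$, where $i$ acts by $g \otimes (\pm 1)$, and similarly for $F$. The deck transformation negates $g$, so by connectedness $E_+$ and $E_-$ have the same rank, as do $F_+$ and $F_-$. Thus
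\begin{equation*}
[K_+] - [K_-] = ([E_+] - [E_-])^{\vee} \cdot ([F_+] - [F_-])
\end{equation*}
is a product of two classes of rank zero on a curve, and has zero Chern character.
\end{example}

\begin{example}[Conic bundles and Verra threefolds]
Let $V \to R$ be a standard conic bundle over a smooth rational surface, with smooth discriminant curve in $|-2K_R|$. Let $S \to R$ be the K3 double cover branched along this curve. By \cite{Kuznetsov}, the orthogonal complement $\Ku(V)$ of $\Db(R)$ in $\Db(V)$ is equivalent to $\Db([S/i],\cA)$, where $\cA$ comes from the even Clifford algebra. Locally $\cA$ is generated by anticommuting elements $x$ and $y/\sqrt{t}$, where $x^2 = u$ is a unit and $y^2 = t$ defines the discriminant. Hence $g = x/\sqrt{u}$, and $\widetilde\Gamma$ parameterizes the components of the singular conics. As $V$ is standard, this cover is connected over each component of $\Gamma$.

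So Theorem~\ref{thm-symmetric} applies to $\Ku(V)$. This includes the general Verra threefold, one of the cases proposed in \cite[\S1.4]{PPZ}. There $\Knum(\Ku(V))$ has rank $3$, so (E) is excluded.
\end{example}

\subsection{Twisted Enriques surfaces}

\begin{proposition}
\label{prop-exception}
Let $Y$ be an Enriques surface and $\alpha \in \mathrm{Br}(Y) \cong \bZ/2$ the nontrivial class. There is $v \in \Knum(Y,\alpha)$ such that $2v$ is the class of a point. For the stability conditions induced by the $\sigma_h$ of Example~\ref{ex-orbifold}, no odd multiple of $v$ is the class of a semistable object.
\end{proposition}

\begin{proof}
By \cite{dJ} there is an $\alpha$-twisted vector bundle $W$ of rank $2$. Let $\beta \in \rH^2(Y,\bZ/2)$ be the class of $\bP(W)$. Since $\mathrm{Br}(Y) \cong \rH^3(Y,\bZ) \cong \bZ/2$, we have $\mathrm{Sq}^1\beta \neq 0$. Let $u$ generate $\rH^1(Y,\bZ/2)$, so that $u^2$ is the reduction of $K_Y$. As $Y$ is orientable, $\mathrm{Sq}^1(\beta u) = 0$. Hence $\beta \cdot K_Y = \mathrm{Sq}^1\beta \cdot u$, which is nonzero by Poincar\'e duality.

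Choose smooth curves $C_1, C_2 \subset Y$ with $C_1 \sim C_2 + K_Y$, and $\alpha$-twisted line bundles $L_j$ on $C_j$. Then $\chi(W,L_j) \equiv \deg(W^{\vee} \otimes L_j) \equiv \beta \cdot C_j \pmod 2$. So for $v' = [L_1] - [L_2]$, the integer $\chi(W,v')$ is odd. The class $v'$ has rank zero and numerically trivial first Chern class, so Riemann--Roch gives $2v' = \chi(W,v')\,[\cO_y]$. Subtracting a multiple of $[\cO_y]$ from $v'$ produces $v$.

Let $E$ be semistable of class $mv$. After shifting, we may assume $m > 0$ and that $\pi^*E$ has phase $1$. Its stable factors are skyscraper sheaves and objects of negative rank, so $\pi^*E$ is a sheaf of length $m$ on the K3 cover. This sheaf is invariant under a free involution, so $m$ is even.
\end{proof}

\end{document}
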